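\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ninf}{\mathbb N_\infty}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\DD}{\mathcal D}
\newcommand{\Tb}{\overline T}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\solo}[1]{\xRightarrow{#1}}

\title{A regularity test for dynamic pushdown networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is decidable whether a dynamic pushdown network is
bisimilar to some finite-state system. Such a network consists of
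independent pushdown threads, each of which may create new threads. In
particular, the result covers parallel compositions of pushdown
processes, with no assumption of normedness or determinism.

We show that a network has finitely many states up to bisimilarity exactly
when certain distance functions are bounded on its reachable
configurations. The main step is a pumping lemma, by which a long periodic
prefix of a stack hides whatever lies under it. No algorithm for
bisimilarity is used.
\end{abstract}

\section{Introduction}
\label{s:intro}

\emph{Dynamic pushdown networks}~\cite{BMT05} model programs that have both
recursive procedures and thread creation. Every thread of a network has its
own control state and its own stack. It moves independently of the other
threads and may start new ones as it moves. Neither the height of the stacks
nor the number of threads is bounded. The model therefore contains pushdown
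processes and basic parallel processes (BPP), and it is closed under parallel
composition.

A process is \emph{regular}, or \emph{bisimulation finite}, if it is strongly
bisimilar to a state of a finite transition system. A regular process can be
replaced by its finite quotient whenever a bisimulation-invariant property is
to be verified. Deciding regularity is one of the standard problems on
infinite-state systems, see the survey~\cite{Srba}.

The problem goes back to the regularity tests for deterministic pushdown
automata~\cite{Stearns67,Valiant75}. With respect to bisimilarity, regularity
is decidable for Petri nets~\cite{JE96}, for context-free
processes~\cite{BCS96}, and for normed PA processes~\cite{Kucera96}. For BPP
it is \textsc{PSpace}-complete~\cite{Kot05}. The case of a single
nondeterministic pushdown process was settled much later by
Jan\v{c}ar~\cite{Jancar20}, whose algorithm calls S\'enizergues's decision
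procedure for bisimilarity~\cite{Senizergues05}. G\"oller and Parys removed
these calls and obtained an elementary bound~\cite{GP20}, and then
\textsc{2-ExpTime}-completeness in the presence of deterministic silent
steps~\cite{GP23}.

These results on pushdown processes concern one stack. G\"oller and
Parys~\cite[Section~1]{GP20} raise the problem for further classes with a
pumping property, among them PAD processes~\cite{Mayr00} and ground tree
rewrite systems. Both classes contain the parallel compositions of pushdown
processes. To our knowledge, decidability was open already for the
composition of two pushdown processes.

The threads cannot be tested one at a time. A step of one thread may be
matched by a step of another, and so two non-regular threads may have a
regular composition. Moreover, what one thread hides of another changes
during a run, as the threads move and new threads appear.

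Our main result is that regularity is decidable for all dynamic pushdown
networks (Theorem~\ref{t:decidable}). We derive it from a criterion
(Theorem~\ref{t:criterion}): a network is non-regular exactly when some
distance function from an explicit countable family is unbounded. The
criterion also shows that non-regularity is always witnessed by a single
modal formula whose fixed-point iteration does not stop at a finite stage.

The proof builds on two known techniques. The first is Jan\v{c}ar's
distance-to-disabling functions, introduced for BPP in~\cite{Jancar03}. We use
them to describe what a parallel context hides. The second is the comparison
of a stack $u^n\gamma$ with the infinite stack $u^\omega$, which is due to
Jan\v{c}ar~\cite{Jancar20} and was developed by G\"oller and
Parys~\cite{GP20}. The new step is Lemma~\ref{l:pumping}. It shows that a
failure of this comparison, in any parallel context, makes a distance
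unbounded that can be analysed thread by thread.

Section~\ref{s:networks} defines the networks, and
Section~\ref{s:distances} proves a cancellation law for them.
Section~\ref{s:criterion} states the criterion. Its applications, including
the decision procedure, are given in Section~\ref{s:applications}, and its
proof in Section~\ref{s:proof}. Section~\ref{s:remarks} discusses complexity,
joins, and silent steps.

\section{Dynamic pushdown networks}
\label{s:networks}

The following notation is used in all sections.
\begin{itemize}
\item $\Ninf=\mathbb N\cup\{\infty\}$, with $\infty+n=\infty-n=\infty$ for
finite $n$, and $\infty+\infty=\infty$.
\item Finite multisets are written additively, and $0$ is the empty multiset.
A finite set is regarded as a multiset in which each element occurs once.
\item The \emph{support} $[M]$ of a multiset $M$ is the set of its elements.
\item The top of a stack is on the left.
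\end{itemize}

\begin{definition}[Cf.~\cite{BMT05}]
\label{d:network}
A \emph{dynamic pushdown network} is a system
$\langle P,\Gamma,\Act,R,M_0\rangle$, where
\begin{itemize}
\item $P$, $\Gamma$, and $\Act$ are disjoint finite sets of \emph{control
states}, \emph{stack symbols}, and \emph{actions};
\item $R$ is a finite set of \emph{rules} $pX\step{a}q\alpha\triangleright B$,
where $p,q\in P$, $X\in\Gamma$, $a\in\Act$, $\alpha\in\Gamma^*$, and $B$ is a
finite multiset over $P\Gamma^*$, omitted when empty; and
\item $M_0$ is a finite multiset over $P\Gamma^*$.
\end{itemize}
\end{definition}

A \emph{thread} is a word $p\gamma$ with $p\in P$ and
$\gamma\in\Gamma^*\cup\Gamma^\omega$. A \emph{configuration} is a finite
multiset of threads. The rule above induces the \emph{steps}
\[
pX\gamma+K\step{a}q\alpha\gamma+B+K
\]
for all stacks $\gamma$ and all configurations $K$. We denote by $T$ the set
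of configurations reachable from $M_0$. All stacks in $T$ are finite;
infinite stacks serve only in proofs. A \emph{seed} is a thread that occurs
in $M_0$ or in the multiset $B$ of a rule. The finite set of seeds is denoted
by $\Theta$.

A \emph{solo run} of a thread is a finite, possibly empty, sequence of steps
of that thread, during which the threads it creates stay idle. We write
$c\solo{B}c'$ if a solo run turns the thread $c$ into $c'$ and creates the
multiset $B$ in total. In this case, $c+K\to^*c'+B+K$ for every $K$.

A \emph{bisimulation} is a relation such that, for every related pair, each
step of either member is matched by a step of the other member with the same
action and a related target. The greatest bisimulation is denoted by $\sim$,
and a \emph{class} means a class of $\sim$. The relation $\sim_0$ contains all
pairs, and $\sim_{k+1}$ contains the pairs whose steps can be matched with
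targets related by $\sim_k$. The network is \emph{regular} if $T$ meets
finitely many classes. This is equivalent to $M_0$ being bisimilar to a state
of a finite system.

We use the following standard facts freely, see~\cite{Milner89}. Every
configuration has finitely many steps, and hence
${\sim}=\bigcap_k{\sim_k}$. Each $\sim_k$ has finite index. Addition preserves
$\sim$ and each $\sim_k$. Also, by induction on $k$,
\begin{equation}
\label{eq:prefix}
p\alpha\gamma+K\sim_k p\alpha\gamma'+K\qquad\text{whenever }|\alpha|\ge k .
\end{equation}

\begin{remark}
If no rule creates a thread, the network is a parallel composition of
pushdown processes. A BPP is a network with one control state and rules of
the form $pX\step{a}p\triangleright(pX_1+\dots+pX_n)$.
\end{remark}

\begin{example}
\label{e:hiding}
Consider the thread $pZ$ with the rules
\[
pZ\step{a}pXZ,\qquad pX\step{a}pXX,\qquad pX\step{b}p,
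\]
and with the loops $pY\step{a'}pY$ and $pY\step{b'}pY$ for $Y\in\{X,Z\}$.
It is not regular, because $pX^nZ$ can perform $n$ consecutive $b$-steps and
no more. Let $p'Z$ be a copy of this thread in which $a,b$ are exchanged with
$a',b'$. Every configuration reachable from $pZ+p'Z$ enables all four
actions. Thus $pZ+p'Z$ is bisimilar to a system with one state.
\end{example}

\section{Distances and cancellation}
\label{s:distances}

Let $D$ be a set of functions from configurations to $\Ninf$. A configuration
$M$ is \emph{$D$-finite} if $d(M)<\infty$ for all $d\in D$. If $M$ is
$D$-finite, then the \emph{$D$-label} of a step $M\step{a}M'$ is
\[
\bigl(a,\ (d(M')-d(M))_{d\in D}\bigr)\ \in\
\Act\times(\mathbb Z\cup\{\infty\})^D .
\]
Steps from other configurations have no $D$-label. The restriction of a label
$\ell$ to a subset $D'$ of $D$ keeps the action and is denoted by
$\ell|_{D'}$. An $\emptyset$-label is just an action.

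\begin{definition}[Cf.~\cite{Jancar03}]
\label{d:dd}
For a finite $D$ and $\ell\in\Act\times(\mathbb Z\cup\{\infty\})^D$, let
$Z(D,\ell)$ be the set of $D$-finite configurations that have no step with
$D$-label $\ell$. Let $d_{D,\ell}(M)$ be the length of a shortest path from
$M$ to $Z(D,\ell)$, or $\infty$ if there is none. The family $\DD$ of
\emph{disabling distances} is the least family that contains $d_{D,\ell}$ for
all finite $D\subseteq\DD$ and all $\ell$.
\end{definition}

The definition starts with $D=\emptyset$, and every member of $\DD$ has a
finite description. The next two statements adapt the arguments
of~\cite{Jancar03} to networks.

\begin{lemma}
\label{l:dd}
Every $d\in\DD$ has the following properties.
\begin{enumerate}
\item[(i)] If $M_1\sim M_2$, then $d(M_1)=d(M_2)$.
\item[(ii)] $d(0)=0$ and $d(M_1+M_2)=d(M_1)+d(M_2)$.
\item[(iii)] If $M\to M'$ and $d(M)=\infty$, then $d(M')=\infty$.
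\end{enumerate}
\end{lemma}

\begin{proof}
Property (iii) holds for the distance to any set. For the other two, let
$d=d_{D,\ell}$ and assume them for the members of $D$.

By (i) for $D$, bisimilar configurations agree on $D$, and their steps have
the same $D$-labels. So $Z(D,\ell)$ is a union of classes, which gives (i).

By (ii) for $D$, we have $0\in Z(D,\ell)$, and $M_1+M_2$ is $D$-finite exactly
when both summands are. In that case, a step of a summand has the same
$D$-label in the summand and in the sum. Hence $M_1+M_2\in Z(D,\ell)$ exactly
when $M_1,M_2\in Z(D,\ell)$. The paths from $M_1+M_2$ are the interleavings of
paths from $M_1$ and from $M_2$, which gives (ii).
\end{proof}

The \emph{profile} and the \emph{mask} of a configuration $M$ are
\[
\varphi(M)=(d(M))_{d\in\DD}\in\Ninf^{\DD}
\qquad\text{and}\qquad
\mu(M)=\{d\in\DD: d(M)=\infty\}.
\]
By Lemma~\ref{l:dd}, $\mu(M)$ is the union of the masks of the threads in
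$[M]$, and masks can only grow along a path.

\begin{proposition}
\label{p:profile}
$M_1\sim M_2$ if and only if $\varphi(M_1)=\varphi(M_2)$.
\end{proposition}

\begin{proof}
In view of Lemma~\ref{l:dd}(i), it suffices to show that equality of profiles
is a bisimulation. Let $\varphi(M_1)=\varphi(M_2)$ and $M_1\step{a}M_1'$.
Suppose that no $a$-successor of $M_2$ has the profile of $M_1'$. For each of
these finitely many successors, choose a function in $\DD$ on which it differs
from $M_1'$, and let $D$ be the set of the chosen functions. By
Lemma~\ref{l:dd}(iii), $M_1$ and $M_2$ are $D$-finite. If $\ell$ is the
$D$-label of $M_1\step{a}M_1'$, then $M_2\in Z(D,\ell)$ and
$M_1\notin Z(D,\ell)$. Thus $d_{D,\ell}(M_2)=0<d_{D,\ell}(M_1)$, a
contradiction.
\end{proof}

Consequently, what a context $K$ hides depends only on its mask:
\begin{equation}
\label{eq:context}
M_1+K\sim M_2+K
\quad\Longleftrightarrow\quad
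\varphi(M_1)\text{ and }\varphi(M_2)\text{ agree outside }\mu(K).
\end{equation}

\begin{corollary}[Cancellation]
\label{c:cancel}
If $M_1+K\sim M_2+K$ and $\mu(K)\subseteq\mu(K')$, then $M_1+K'\sim M_2+K'$.
The condition on masks holds if $[K]\subseteq[K']$, and also if $K\to^*K'$.
\end{corollary}

The last lemma of this section deals with the unbounded number of threads.

\begin{lemma}
\label{l:generated}
Let $G\subseteq\Ninf^{\DD}$ be finite, and let $V$ be a set of finite sums of
elements of $G$, repetitions being allowed. If every coordinate takes finitely
many values on $V$, then $V$ is finite.
\end{lemma}

\begin{proof}
We may assume that all sums in $V$ use the same subset $G'$ of $G$. Then they
have the same set $F$ of finite coordinates. If $g\in G'$ vanishes on $F$, its
multiplicity does not affect the sum. Otherwise, $g$ is positive at some
$d\in F$, and its multiplicity is at most the largest value of the coordinate
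$d$ on $V$.
\end{proof}

\section{Regularity criterion for dynamic pushdown networks}
\label{s:criterion}

The criterion needs a second kind of distance, in which only some steps may
be used.

\begin{definition}
\label{d:guarded}
Let $D\subseteq\DD$ be finite, let $L$ be a finite set of $D$-labels, and let
$\ell$ be a $D$-label. The \emph{guarded distance} $e_{D,L,\ell}(M)$ is the
least $n$ such that some path from $M$ consists of $n$ steps with $D$-labels
in $L$ followed by one step with $D$-label $\ell$. It is $\infty$ if there is
no such path.
\end{definition}

Let $e=e_{D,L,\ell}$. By Lemma~\ref{l:dd}(i), $e$ is constant on classes.
Moreover,
\begin{equation}
\label{eq:min}
e(M_1+M_2)=\min\{e(M_1),e(M_2)\}
\qquad\text{if $M_1+M_2$ is $D$-finite.}
\end{equation}
Indeed, a path of one summand keeps its labels when the other summand is added
and left idle. Conversely, a path of the sum can be projected on the summand
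from which its last step descends. We put
\[
T_e=\{c+K\in T:\ c\text{ is a thread and }e(K)=\infty\}.
\]

\begin{theorem}
\label{t:criterion}
A dynamic pushdown network is regular if and only if both of the following
conditions hold.
\begin{enumerate}
\item[\textup{(B1)}] Every disabling distance takes finitely many values on
$T$.
\item[\textup{(B2)}] Every guarded distance $e$ takes finitely many values on
$T_e$.
\end{enumerate}
\end{theorem}

Condition (B1) alone is not sufficient, even for a single thread.

\begin{example}
\label{e:reset}
Let $M_0=pZ$, and take the following rules, for $Y\in\{X,Z\}$:
\[
pY\step{\mathit{inc}}pXY,\qquad
pX\step{\mathit{dec}}p,\qquad
pZ\step{\mathit{zero}}pZ,\qquad
pY\step{\mathit{reset}}pZ .
\]
Since $Z$ is never popped, $pZ\gamma\sim pZ$ for all $\gamma$. Thus every
$M\in T$ has a step into the class of $M_0$, and $d(M)\le d(M_0)+1$ for all
$d\in\DD$. Together with Lemma~\ref{l:dd}(iii), this gives (B1). However, the
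guarded distance with $D=\emptyset$, $L=\{\mathit{dec}\}$, and
$\ell=\mathit{zero}$ has the value $n$ on $pX^nZ$.
\end{example}

\section{Some applications of Theorem~\ref{t:criterion}}
\label{s:applications}

\subsection{Deciding regularity}

\begin{theorem}
\label{t:decidable}
It is decidable whether a given dynamic pushdown network is regular. If it is,
its finite bisimulation quotient can be computed.
\end{theorem}

In this subsection, all stacks are finite. We write configurations as words in
$(P\Gamma^*)^*$, inserting new threads immediately to the left of the thread
that creates them. We need the following result.

\begin{theorem}[Bouajjani, M\"uller-Olm, and Touili~\cite{BMT05}]
\label{t:bmt}
In a dynamic pushdown network, the set of words reachable from a given word is
effectively context-free. The set of words from which a given regular language
is reachable is effectively regular.\footnote{A rule in~\cite{BMT05} creates
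at most one thread. A rule that creates several threads can be split by means
of fresh control states. This preserves reachability between words that contain
no fresh state.}
\end{theorem}

We also use the facts that context-free languages are effectively closed under
rational transductions, and that their emptiness and finiteness are
decidable~\cite{Berstel79,HU79}.

A function on threads is \emph{local} if, for some $k$, it depends only on the
control state and the top $k$ stack symbols (the whole stack, if it is
shorter). A \emph{table} for $d\in\DD$ is an explicitly given local function
$g$ with values in $\Ninf$ such that
\[
d(M)=\sum_{c\in M}g(c)\qquad\text{for all }M\in T .
\]
Sums over a multiset count multiplicities.

\begin{lemma}
\label{l:effective}
Given $D$, $L$, $\ell$, and tables for all members of $D$, one can
\begin{enumerate}
\item[(i)] decide whether $d=d_{D,\ell}$ takes finitely many values on $T$,
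and compute a table for $d$ if it does;
\item[(ii)] decide whether $e=e_{D,L,\ell}$ takes finitely many values on
$T_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace every member of $D$, on all configurations, by the sum given by its
table. Since $T$ is closed under steps, this does not change $d$ or $e$ on
$T$. Nor does it change $e(K)$ when $c+K\in T$ is $D$-finite, because labelled
paths from $K$ can be performed inside $T$ with $c$ idle. On configurations
that are not $D$-finite, $e$ is infinite, so these do not matter for (ii). The
new members of $D$ are additive, and this is all that the proofs of
Lemma~\ref{l:dd}(ii) and of~\eqref{eq:min} use. We may also delete from $L$
the labels with an infinite entry, since no labelled step can follow them.

Let the tables depend on the top $k$ symbols. Annotate every stack symbol with
the $k$ symbols below it, or with all of them if there are fewer. The rules
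can maintain this annotation, so we obtain a network with an isomorphic
reachable part. Call the control state and the top symbol of a thread, if there
is one, its \emph{head}. In the annotated network, $D$-finiteness of a thread
depends only on its head, and the $D$-label of a step from a $D$-finite
configuration depends only on the rule.

Let $f$ be $d$ or $e$. For a thread $c$, the value $f(c)$ is now the distance
from $c$ to a regular language $W$ that is defined by a condition on heads.
For $f=d$, all rules are used, and $W$ requires every head to be $D$-finite
and to enable no rule with label $\ell$. For $f=e$, only the rules with labels
in $L$ are used, and $W$ requires some head to enable a rule with label
$\ell$. By Theorem~\ref{t:bmt}, the threads with $f(c)<\infty$ form an
effectively regular language.

Add a stack symbol $\bot$ that has no rules. Call $p\alpha$ \emph{sufficient}
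if the permitted rules lead from $p\alpha\bot$ to a configuration whose heads
do not contain $\bot$ and satisfy the condition defining $W$. Again, the
sufficient words form an effectively regular language. The \emph{core} of a
thread $c$ with $f(c)<\infty$ is its shortest sufficient prefix, or $c$ itself
if it has none. The map from threads to cores is an effectively given rational
transduction.

A path witnessing that $p\alpha$ is sufficient never exposes $\bot$, so it can
be performed from every $p\alpha\gamma$. Hence $f(c)$ is bounded in terms of
the core of $c$. Conversely, if $f(p\gamma)=n<|\gamma|$, then the prefix of
$p\gamma$ with $n+1$ stack symbols is sufficient. Hence the core of $c$ has at
most $f(c)+1$ stack symbols. Thus, on any set of threads where $f$ is finite,
$f$ is bounded exactly when these threads have finitely many cores.

(i) Take the reachable words in which $d$ is finite on every thread. Erase the
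threads with $d(c)=0$, and replace the others by their cores. The resulting
language is effectively context-free. Since $d$ is additive, this language is
finite exactly when $d$ takes finitely many values on $T$. This can be
decided.

Suppose that the answer is positive. For each $b\in\mathbb N$, the function
$\min\{d(c),b+1\}$ on threads is local and computable. So the condition
$b<d(M)<\infty$ defines an effectively regular language. By emptiness tests,
find $b$ such that no $M\in T$ satisfies this condition. Put $g(c)=d(c)$ if
$d(c)\le b$, and $g(c)=\infty$ otherwise. Then $g$ is a table for $d$.

(ii) By~\eqref{eq:min}, the configurations $M\in T_e$ with $e(M)<\infty$ are
the $D$-finite configurations in $T$ that have exactly one occurrence of a
thread $c$ with $e(c)<\infty$. For them, $e(M)=e(c)$. Take the reachable words
of this kind, erase the other threads, and replace $c$ by its core. The
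resulting language is effectively context-free, and it is finite exactly when
$e$ takes finitely many values on $T_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:decidable}]
We run two procedures in parallel.

The first one is standard, cf.~\cite{JKM01}. For $k=0,1,\ldots$, it tests
whether $\sim_k$ and $\sim_{k+1}$ coincide on $T$. The $\sim_k$-classes form a
computable finite monoid under addition, and the $\sim_k$-class of a thread is
local by~\eqref{eq:prefix}. So these classes are effectively regular
languages, and the test is effective by Theorem~\ref{t:bmt}. If the test
succeeds, then $\sim_k$ is a bisimulation on $T$ of finite index, and the
quotient can be read off from representatives. If the network is regular, the
test succeeds for some $k$, because ${\sim}=\bigcap_k{\sim_k}$.

The second procedure enumerates the descriptions of all disabling and guarded
distances, listing the members of $D$ before $d_{D,\ell}$ and $e_{D,L,\ell}$.
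It applies Lemma~\ref{l:effective} to each description in turn and stops when
it finds a violation of (B1) or (B2). Until then, all the tables it needs have
been computed. By Theorem~\ref{t:criterion}, it stops exactly when the network
is not regular.
\end{proof}

\begin{corollary}
Regularity is decidable for parallel compositions of finitely many pushdown
processes.
\end{corollary}

\subsection{Modal fixed points}

Let $\psi$ be a formula of Hennessy--Milner logic with a set variable $V$ that
occurs only positively. Its \emph{stages} on $T$ are defined as follows: stage
$0$ is empty, and stage $n+1$ consists of the members of $T$ that satisfy
$\psi$ when $V$ denotes stage $n$. The formula is \emph{bounded} on $T$ if two
consecutive stages are equal.

\begin{corollary}
A dynamic pushdown network is regular if and only if every such formula is
bounded on $T$.
\end{corollary}

\begin{proof}
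The stages increase and are closed under $\sim$ in $T$. So all formulas are
bounded if the network is regular.

Conversely, suppose that all formulas are bounded. Call a function
\emph{definable} if it takes finitely many values on $T$ and the preimage of
each value is defined in $T$ by a formula without $V$. Let all members of a
finite $D\subseteq\DD$ be definable. Then the property ``some step with
$D$-label $\ell$ leads into $V$'' is expressed in $T$ by a finite disjunction
of formulas $\chi\wedge\langle a\rangle(\chi'\wedge V)$, which we abbreviate
to $\langle\ell\rangle V$. In particular, $Z(D,\ell)$ is defined in $T$ by a
formula $\zeta$. The stages $n+1$ of
\[
\zeta\vee\bigvee_{a\in\Act}\langle a\rangle V
\qquad\text{and}\qquad
\langle\ell\rangle\mathit{true}\vee\bigvee_{\ell'\in L}\langle\ell'\rangle V
\]
are the subsets of $T$ on which $d_{D,\ell}\le n$ and $e_{D,L,\ell}\le n$,
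respectively. Both formulas are bounded, so both functions are definable. By
induction, all disabling and guarded distances are definable, and
Theorem~\ref{t:criterion} applies.
\end{proof}

\section{Proof of Theorem~\ref{t:criterion}}
\label{s:proof}

Both conditions are necessary, because all distances are constant on classes.
For the rest of this section, we assume (B1) and (B2). Regularity is obtained
in four stages.
\begin{enumerate}
\item We add to $T$ its limits and show that each disabling distance is
determined on them by some $\sim_k$.
\item We prove a pumping lemma. If a thread can pop $u$ in a loop, then a
fixed number of copies of $u$ hides the rest of its stack.
\item We deduce that a single thread has finitely many behaviours, up to what
its context hides.
\item We show that finitely many contexts suffice for all threads ever
created. The reachable profiles are then sums of finitely many vectors.
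\end{enumerate}

\subsection{Limit configurations}

Let $\Tb$ be the set of configurations $M$ such that, for every $k$, some
member of $T$ is $\sim_k$-equivalent to $M$. This set contains $T$ and is
closed under $\sim$ and under steps. We say that $k$ \emph{determines} a
function if any two $\sim_k$-equivalent members of $\Tb$ have the same value.

\begin{lemma}
\label{l:limit}
\leavevmode
\begin{enumerate}
\item[(i)] If $k$ determines all members of $D$, then
$\sim_{k+n+1}$-equivalent members of $\Tb$ agree on whether $d_{D,\ell}\le n$
and on whether $e_{D,L,\ell}\le n$.
\item[(ii)] Every $d\in\DD$ takes finitely many values on $\Tb$ and is
determined by some $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A path of length at most $n$ from one configuration is matched by a path
from the other, with corresponding configurations $\sim_{k+1}$-equivalent.
Corresponding configurations then agree on $D$ and enable the same $D$-labels,
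and corresponding steps have the same $D$-label.

(ii) Let $d=d_{D,\ell}$. By induction, some $k$ determines all members of $D$.
By (i), each finite value of $d$ on $\Tb$ is also a value on $T$. By (B1),
these values have an upper bound $b$. By (i) again, $k+b+1$ determines $d$.
\end{proof}

\subsection{Pumping a loop}

\begin{definition}
\label{d:loop}
A \emph{loop} consists of a state $r\in P$, a word $u\in\Gamma^+$, a finite
set $A$ of threads, and a solo run $\pi\colon ru\solo{B}r$ with
$[B]\subseteq A$. A stack $\gamma\in\Gamma^*$ is \emph{admissible} for the
loop if, for every $n\ge0$, there is $K_n$ such that
\[
ru^n\gamma+K_n\in T\qquad\text{and}\qquad[K_n]=A .
\]
\end{definition}

First, we remove the dependence of the context on $n$.

\begin{lemma}
\label{l:fixed}
For every admissible $\gamma$, there is $K$ with $[K]=A$ and the following
property. For each $n\ge0$, the configuration $ru^n\gamma+K$ is bisimilar to a
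configuration $ru^n\gamma+K'\in T$ with $[K']=A$.
\end{lemma}

\begin{proof}
Choose an infinite set $E\subseteq\mathbb N$ such that, as $m$ runs through
$E$, the multiplicity in $K_m$ of each thread of $A$ is either constant or
tends to infinity. Let $K$ be any $K_m$ with $m\in E$.

Fix $n$. For $m\in E$ with $m\ge n$, performing $\pi$ repeatedly shows that
\begin{equation}
\label{eq:popped}
ru^n\gamma+K_m+(m-n)B\in T .
\end{equation}
All these configurations have the same support as $ru^n\gamma+K$, and hence
the same mask. Let $d$ be outside this mask. By (B1), $d$ is bounded on the
configurations~\eqref{eq:popped}. By additivity, $d$ vanishes on $B$ and on
every thread whose multiplicity tends to infinity. So each
configuration~\eqref{eq:popped} has the same profile as $ru^n\gamma+K$, and
Proposition~\ref{p:profile} applies.
\end{proof}

\begin{lemma}[Pumping]
\label{l:pumping}
For every loop, there is $N\ge1$ such that, for all admissible $\gamma$,
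\[
ru^N\gamma+A\ \sim\ ru^\omega+A .
\]
\end{lemma}

\begin{proof}
For an admissible $\gamma$, take $K$ from Lemma~\ref{l:fixed} and put
\[
y_n=ru^n\gamma+K,\qquad x=ru^\omega+K .
\]
We have $y_n\in\Tb$, and $y_n\sim_n x$ by~\eqref{eq:prefix}. Hence $x\in\Tb$.
The profile of $x$ is a sum of $\varphi(ru^\omega)$ and profiles of members of
$A$. By Lemmas~\ref{l:generated} and~\ref{l:limit}(ii), the configurations $x$
obtained from all admissible stacks lie in finitely many classes. It is
therefore enough to find $k$, depending only on the loop and on the class of
$x$, such that
\begin{equation}
\label{eq:goal}
y_N\sim x\qquad\text{for all }N\ge k .
\end{equation}
Indeed, one $N$ then serves for all $\gamma$, and Corollary~\ref{c:cancel}
replaces $K$ by $A$.

\smallskip\noindent
\emph{The labels of the loop.}
Let $F=\DD\setminus\mu(x)$, and let $s\ge1$ be the length of $\pi$. Repeating
$\pi$ from $x$ gives an infinite path
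\[
x=x_0\to x_1\to x_2\to\cdots
\qquad\text{with}\qquad x_{j+s}=x_j+B .
\]
This path lies in $\Tb$. As $[B]\subseteq[K]$, all configurations $x+mB$ are
$F$-finite. By Lemma~\ref{l:dd}(iii), so are all $x_j$. By
Lemma~\ref{l:limit}(ii) and additivity,
\begin{equation}
\label{eq:B}
d(B)=0\qquad\text{for all }d\in F .
\end{equation}
The $F$-labels of the steps of the path have integer entries and repeat with
period $s$. Let $\Lambda$ be the finite set of these labels. By additivity, it
depends only on the loop and on $F$.

\smallskip\noindent
\emph{The choice of $k$.}
Let $\mathcal X\subseteq\Tb$ be the set of configurations reachable from $x$
by steps with $F$-labels in $\Lambda$, taken in any order and by any threads.
All members of $\mathcal X$ have the mask $\mu(x)$. Their profiles, restricted
to $F$, lie in a single coset of the subspace of $\mathbb Q^F$ spanned by the
vectors of the labels in $\Lambda$. This subspace has finite dimension, so the
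projection on some finite set of coordinates is injective on it. Each of these
coordinates takes finitely many values on $\Tb$. Thus $\mathcal X$ meets
finitely many classes.

Every configuration has finitely many steps, and bisimilar configurations
enable the same $F$-labels. Hence the set $\Lambda'\supseteq\Lambda$ of the
$F$-labels of all steps that start in $\mathcal X$ is finite. Choose a finite
$D\subseteq F$ such that restriction to $D$ is injective on $\Lambda'$. Then,
for every $\lambda\in\Lambda$,
\begin{equation}
\label{eq:rigid}
\text{a step from $\mathcal X$ with $D$-label $\lambda|_D$ has $F$-label
$\lambda$ and ends in $\mathcal X$.}
\end{equation}
Let $k$ determine all members of $D$. The set $\Lambda'$ depends only on the
loop and on the class of $x$, and so $D$ and $k$ can be chosen to depend only
on these as well.

\smallskip\noindent
\emph{Proof of~\eqref{eq:goal}.}
Fix $N\ge k$. For $n\ge N$, repeat $\pi$ exactly $n-N$ times from $y_n$. This
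gives a path in $\Tb$,
\begin{equation}
\label{eq:path}
y_n=z_0\to z_1\to\cdots\to z_{(n-N)s}=y_N+(n-N)B .
\end{equation}
The configurations $z_j$ and $x_j$ differ only in one stack, and only below
its top $N$ symbols. So $z_j\sim_k x_j$, and they agree on $D$. We show that
$d(y_N)=d(x)$ for every $d\in\DD$. Note that $d(y_n)=d(x)$ for all
sufficiently large $n$, by Lemma~\ref{l:limit}(ii).

If $d\notin F$, then, for large $n$, $d$ is infinite at the beginning of the
path~\eqref{eq:path}, and hence at its end. Since $[B]\subseteq[K]$, it
follows that $d(y_N)=\infty=d(x)$.

Let $d\in F$, and suppose that $d(y_N)\ne d(x)$. Put $D'=D\cup\{d\}$ and
$L=\{\lambda|_{D'}:\lambda\in\Lambda\}$. For large $n$, the values $d(z_j)$
and $d(x_j)$ are equal at $j=0$ and, by~\eqref{eq:B}, different at
$j=(n-N)s$. Consider the first $j$ at which they differ. The steps
of~\eqref{eq:path} up to $z_{j-1}$ have $D'$-labels in $L$. The step
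$z_{j-1}\to z_j$ has a $D'$-label $\ell$ such that, for some
$\lambda\in\Lambda$,
\begin{equation}
\label{eq:deviation}
\ell|_D=\lambda|_D\qquad\text{and}\qquad\ell\ne\lambda|_{D'} .
\end{equation}
By Lemma~\ref{l:limit}(ii), only finitely many $D'$-labels occur in $\Tb$. So
the same $\ell$ arises for infinitely many $n$. For this $\ell$, let
$e=e_{D',L,\ell}$. Then $e(y_n)<\infty$ for infinitely many $n$.

On the other hand, $e(x)=\infty$. Indeed, by~\eqref{eq:rigid}, a path from $x$
with $D'$-labels in $L$ stays in $\mathcal X$. By~\eqref{eq:rigid}
and~\eqref{eq:deviation}, no step from $\mathcal X$ has the $D'$-label $\ell$.
Since $y_n\sim_n x$, Lemma~\ref{l:limit} implies that $e(y_n)$ tends to
infinity. Thus $e$ takes infinitely many values on the configurations $y_n$.

Finally, $x$ is $D'$-finite and $e(x)=\infty$. By~\eqref{eq:min},
$e(K')=\infty$ for every $K'$ with $[K']=A$. By Lemma~\ref{l:fixed}, every
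$y_n$ is therefore bisimilar to a member of $T_e$. This contradicts (B2).
Hence $\varphi(y_N)=\varphi(x)$, which proves~\eqref{eq:goal}.
\end{proof}

\subsection{From loops to a single thread}

Fix a thread $\sigma$ and a configuration $S$ such that $\sigma+S\in T$. For
$A\subseteq\Theta$, let
\[
C_A=\{c:\ \sigma\solo{B}c\text{ for some $B$ with }[B]=A\},
\]
and, for threads $c$ and $c'$, write $c\approx_A c'$ if $c+A+S\sim c'+A+S$.

\begin{lemma}
\label{l:thread}
For every $A\subseteq\Theta$, the set $C_A$ meets finitely many classes of
$\approx_A$.
\end{lemma}

The proof follows the way in which G\"oller and Parys~\cite{GP20} pass from
periodic stacks to arbitrary ones. Cancellation takes care of the context and
of the created threads.

\begin{proof}
Consider the pushdown system with the control states $Q=P\times2^\Theta$ that
performs the steps of one thread and records the set of seeds created so far.
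For $w\in\Gamma^*$, let $h(w)$ be the relation on $Q$ that relates $(p,A_1)$
to $(q,A_2)$ when $pw\solo{B}q$ for some $B$ with $A_2=A_1\cup[B]$. Then $h$
is a morphism into the monoid of binary relations on $Q$.

The reachable configurations of a pushdown system form a regular
language~\cite{Buchi64}. So the languages $\{w:pw\in C_A\}$, for $p\in P$, are
regular. Let $\eta$ be a morphism from $\Gamma^*$ into a finite monoid that
recognizes all these languages and through which $h$ factors. By Ramsey's
theorem, there is $m$ such that every word of length $m$ has a prefix
$\alpha u$ in which $u$ is nonempty and $\eta(u)$ is idempotent.

Only finitely many threads have fewer than $m$ stack symbols. It is therefore
enough to fix $p$ and such words $\alpha$ and $u$, to put
\[
Y=\{\gamma\in\Gamma^*:\ p\alpha u\gamma\in C_A\},
\]
and to show that the threads $p\alpha u\gamma$ with $\gamma\in Y$ lie in
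finitely many classes of $\approx_A$. Call $(q,A')$ an \emph{exit} if
$h(\alpha u)$ relates $(p,A)$ to $(q,A')$. As there are finitely many exits,
the assertion follows from two claims.

\smallskip\noindent
\emph{Claim 1. For each exit $(q,A')$, the threads $q\gamma$ with
$\gamma\in Y$ lie in finitely many classes of $\approx_{A'}$.}

Since $h(u)$ is idempotent, $h(\alpha u)=h(\alpha)h(u)^{|Q|+1}$. Take a
sequence of states that leads from $(p,A)$ to $(q,A')$ along this product.
Some state $(r,A'')$ occurs twice among those reached after a factor $h(u)$.
By idempotence,
\[
(p,A)\ \ h(\alpha u)\ \ (r,A'')\ \ h(u)\ \ (r,A'')\ \ h(u)\ \ (q,A') .
\]
The middle relation gives a solo run $ru\solo{B}r$ with $[B]\subseteq A''$.
This run forms a loop with the set $A''\cup[S]$.

Let $\gamma\in Y$ and $n\ge0$. Since $\eta(u)$ is idempotent,
$p\alpha u^{n+1}\gamma\in C_A$. By the first relation,
$ru^n\gamma\in C_{A''}$. Thus $ru^n\gamma+B_n+S\in T$ for some $B_n$ with
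$[B_n]=A''$. So every $\gamma\in Y$ is admissible. By Lemma~\ref{l:pumping}
and Corollary~\ref{c:cancel}, there is $N\ge1$ such that
\[
ru^N\gamma+A''+S\ \sim\ ru^\omega+A''+S\qquad\text{for all }\gamma\in Y .
\]
By the last relation, there is a solo run $ru^N\solo{B'}q$ with
$A''\cup[B']=A'$. Fix one, and let $t$ be its length. For every $\gamma\in Y$,
the configuration $q\gamma+B'+A''+S$ is bisimilar to one of the finitely many
configurations reachable from $ru^\omega+A''+S$ in $t$ steps. The contexts
$B'+A''+S$ and $A'+S$ have the same support, so Corollary~\ref{c:cancel}
proves the claim.

\smallskip\noindent
\emph{Claim 2. If $q\gamma\approx_{A'}q\gamma'$ for every exit $(q,A')$, then
$p\alpha u\gamma\approx_A p\alpha u\gamma'$.}

Consider all pairs
\[
(q\beta\gamma+K,\ q\beta\gamma'+K)
\qquad\text{such that}\qquad
p\alpha u\solo{B}q\beta\ \text{ and }\ B+A+S\to^*K\ \text{ for some }B .
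\]
If $\beta$ is empty, then $(q,A\cup[B])$ is an exit, and the pair is bisimilar
by the assumption and Corollary~\ref{c:cancel}. If $\beta$ is nonempty, then
every step of one member can be copied by the other member, and the resulting
pair has the same form. So these pairs, together with $\sim$, form a
bisimulation. It contains the pair
$(p\alpha u\gamma+A+S,\ p\alpha u\gamma'+A+S)$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
For $v\in\Ninf^{\DD}$ and $J\subseteq\DD$, let $v\langle J\rangle$ be the
result of setting the coordinates in $J$ to $\infty$. A \emph{start} is a pair
$(\sigma,I)$ such that $\sigma$ is a seed and $I=\mu(\sigma+S)$ for some $S$
with $\sigma+S\in T$. For a start $(\sigma,I)$ and a solo run
$\sigma\solo{B}c$, put
\[
J=I\cup\mu(c+B) .
\]
We call the vector $\varphi(c)\langle J\rangle$ a \emph{contribution} of the
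start, and the pairs $(\sigma',J)$ with $\sigma'\in[B]$ its \emph{children}.
Since $\mu(\sigma)\subseteq\mu(c+B)$, we have $J=\mu(c+B+S)$. In particular,
children are starts.

With $A=[B]$, the contribution equals $\varphi(c)\langle\mu(A+S)\rangle$.
By~\eqref{eq:context}, it is determined by $A$ and the $\approx_A$-class of
$c$. By Lemma~\ref{l:thread}, every start has finitely many contributions. It
also has finitely many children, because $J$ is the set of infinite
coordinates of the contribution.

A \emph{line} is a finite sequence of starts that begins with
$(\sigma,\mu(M_0))$ for some $\sigma\in[M_0]$ and in which every later start
is a child of the preceding one. Let $\mathcal S$ be the finite set of starts
that occur in lines with at most $|\Theta|$ members. Let $G$ be the finite set
of their contributions. We claim that
\begin{equation}
\label{eq:short}
\text{if a line ends in $(\sigma,I)$, then $(\sigma,I_0)\in\mathcal S$ for
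some $I_0\subseteq I$.}
\end{equation}
Indeed, masks grow along a line. A line with more than $|\Theta|$ members
contains a start $(\sigma',I_1)$ and a later start $(\sigma',I_2)$ with the
same seed, and $I_1\subseteq I_2$. Take the solo runs that define the part of
the line after $(\sigma',I_2)$, and apply them from $(\sigma',I_1)$ instead.
This gives a shorter line with the same last seed and with last mask contained
in $I$. So~\eqref{eq:short} follows by induction on the length of the line.

Next, we claim that, for every $M\in T$ and every $c\in[M]$, there are a line
ending in some $(\sigma,I)$ and a solo run $\sigma\solo{B}c$ such that
\begin{equation}
\label{eq:history}
I\cup\mu(c+B)\subseteq\mu(M) .
\end{equation}
For $M_0$, take empty solo runs. Consider a step $M\to M'$ in which a thread
$c$ becomes $c'$ and creates $B_1$. As $\mu(M)\subseteq\mu(M')$, the idle
threads keep their lines and solo runs. For $c'$, extend the solo run of $c$
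by this step. The set $J=I\cup\mu(c'+B+B_1)$ is contained in $\mu(M')$,
because $c'+B_1$ is part of $M'$. For $\sigma'\in[B_1]$, extend the line by
the child $(\sigma',J)$ and take the empty solo run. This
proves~\eqref{eq:history} by induction on the length of a path to $M$.

By~\eqref{eq:short}, the start in~\eqref{eq:history} can be taken from
$\mathcal S$. Thus, for each $c\in[M]$, there is $J_c\subseteq\mu(M)$ such
that $\varphi(c)\langle J_c\rangle\in G$. The coordinates in $J_c$ are already
infinite in $\varphi(M)$, and hence
\[
\varphi(M)=\sum_{c\in M}\varphi(c)=\sum_{c\in M}\varphi(c)\langle J_c\rangle .
\]
So the profile of every member of $T$ is a sum of elements of $G$. By (B1) and
Lemma~\ref{l:generated}, there are finitely many such profiles. By
Proposition~\ref{p:profile}, the network is regular.
\end{proof}

\section{Concluding remarks}
\label{s:remarks}

We have shown that regularity remains decidable when pushdown processes are
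composed in parallel and may create further processes. Additivity of the
disabling distances is used twice. It reduces the effect of a context to its
mask, and it makes the label of a step depend only on the thread that moves.
Because of the latter, restricting a network to a set of labels does not
synchronize its threads, and reachability stays decidable.

\medskip\noindent
\textbf{Complexity.}
Theorem~\ref{t:decidable} implies a computable bound on the size of the
quotient of a regular network. The proof gives no explicit bound, since it
does not bound the descriptions of the functions in the set $D$ of
Lemma~\ref{l:pumping}. We do not know whether the bound is elementary, as it
is for one thread~\cite{GP20}.

\medskip\noindent
\textbf{Joins.}
In PAD processes and ground tree rewrite systems, a thread may wait for other
threads to terminate. A configuration is then no longer the sum of its
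threads, and the limit of a pumped configuration may have infinitely many
successors. Our proof relies on both properties, and it does not settle the
problem for these classes in general.

\medskip\noindent
\textbf{Silent steps.}
All steps of our networks are visible, whereas the results
of~\cite{Jancar20,GP23} for one thread also allow deterministic silent steps
that pop the stack. With such steps, \eqref{eq:prefix} fails. We have not
determined whether Theorem~\ref{t:criterion} holds for networks of these more
general threads.

\end{document}
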